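\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hmu}{\widehat\mu}

\title{A Short Proof of the Joint Continuity of Intersection Local Times
of Fractional Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Xiao proved that two independent fractional Brownian motions in
$\R^d$, with $N_1$ and $N_2$ parameters and Hurst indices $\alpha_1$ and
$\alpha_2$, have a continuous intersection local time whenever
$Q=N_1/\alpha_1+N_2/\alpha_2>d$. We give a short, self-contained proof.
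A single moment bound, which rests on an elementary pairing of points,
shows that the Fourier inversion integral of the occupation measure
converges locally uniformly in space and time along dyadic radii. The same
argument gives spatial H\"older regularity of every order less than
$(Q-d)/2$.
\end{abstract}

Running head: Joint continuity of intersection local times

\smallskip
{\it AMS Classification numbers}: 60G15, 60G22, 60J55, 60G17.

\section{Introduction}

For $\alpha\in(0,1)$, write $B_0^\alpha=\{B_0^\alpha(u),\,u\in\R^p\}$ for
the continuous, centered, real Gaussian field determined by
\begin{equation}\label{Eq:fbm}
B_0^\alpha(0)=0,\qquad
\E\big[(B_0^\alpha(u)-B_0^\alpha(v))^2\big]=|u-v|^{2\alpha}.
\end{equation}
A $(p,d)$-fractional Brownian motion $B^\alpha$ is a vector of $d$
independent copies of $B_0^\alpha$. We fix two independent such fields
$B^{\alpha_1}$ and $B^{\alpha_2}$, indexed by $\R^{N_1}$ and $\R^{N_2}$,
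and put
\begin{equation}\label{Eq:X}
X(s,t)=B^{\alpha_1}(s)-B^{\alpha_2}(t),\qquad N=N_1+N_2,\qquad
Q=\frac{N_1}{\alpha_1}+\frac{N_2}{\alpha_2}.
\end{equation}
The intersection local time of $B^{\alpha_1}$ and $B^{\alpha_2}$ is the
local time of $X$ at $0$.

For Brownian motion this point of view was developed by Geman, Horowitz and
Rosen (1984). Nualart and Ortiz-Latorre (2007) settled the question of
existence when $N_1=N_2=1$ and $\alpha_1=\alpha_2$. The general result is
due to Wu and Xiao (2010, Theorems 3.1 and 3.3): $X$ has a square
integrable local time exactly when $Q>d$, and this local time then has a
jointly continuous version. For one-parameter processes, see also Chen, Li,
Rosi\'nski and Shao (2011) and Hong and Xu (2020).

These continuity proofs follow the scheme of Berman (1973) and Pitt (1978),
in which the moments of the space and time increments of the local time are
estimated and Kolmogorov's criterion is applied. The space increments are
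the hard part. Their $n$th moment involves all $n$ conditional variances of
one value of the field given the other $n-1$ values [Cuzick and DuPreez
(1982)], and so one needs a lower bound for a product of $n$
nearest-neighbor distances. Wu and Xiao (2010), following Xiao (1997),
obtain it by reordering the points. Lee and Xiao (2023) observed that the
reordering in Xiao (1997) does not suffice when there are two or more
parameters, and replaced it by an argument based on Besicovitch's covering
theorem.

Our purpose is to prove the theorem of Wu and Xiao without estimating the
moments of any increment. We build the local time as the sum of the dyadic
pieces of its Fourier integral. In the $n$th moment of one piece, all $n$
frequencies are large. A single well-isolated point then makes the
characteristic function small, so only the \emph{largest} nearest-neighbor
distance matters, and this distance is controlled by a pairing argument of
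a few lines (Lemma \ref{Lem:pair}). Each piece has a deterministic
Lipschitz bound in space and time, so the resulting moment estimate gives
joint continuity directly. The proof uses no reordering, covering theorem,
Voronoi partition or Cuzick--DuPreez formula. It needs no separate estimate
in the time variable, and it does not distinguish cases according to the
sign of $N_1-\alpha_1d$.

Several ingredients are borrowed. The $L^2$ theory is that of Berman
(1969), and Lemma \ref{Lem:LND} is Pitt's. The idea of exploiting one
isolated point in a high moment, and then passing to a supremum through a
net, goes back to the work of Kahane (1985, Chapter 18) on the Fourier
decay of fractional Brownian images; see also Shieh and Xiao (2006).
H\"older's inequality is used to separate the parameters in Ayache, Wu and
Xiao (2008), Wu and Xiao (2010) and Hong and Xu (2020). Dyadic frequency
decompositions are standard in the study of the regularity of occupation
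measures; see, for example, Harang and Perkowski (2021). What we add is the
estimate of Lemma \ref{Lem:tail} and the short route from it to the
theorem. We do not follow the growth of constants in $n$, and we do not
reprove the further results of Wu and Xiao (2010, Sections 4 and 5) on
exponential integrability, iterated logarithm bounds and fractal
dimensions.

Section \ref{Sec:Pre} contains three lemmas about a single fractional
Brownian motion. Existence and joint continuity are proved in Section
\ref{Sec:LT}. Section \ref{Sec:H} records the H\"older conditions that come
out of the proof.

We write $\ip{\cdot}{\cdot}$, $|\cdot|$ and $\lambda_p$ for the inner
product, the norm and Lebesgue measure in $\R^p$. The set
$O_R\subset\R^N$ is the product of the closed balls of radius $R$ about the
origin in $\R^{N_1}$ and $\R^{N_2}$. The constants $c_{i,j}$ of Section $i$
are positive, finite and nonrandom. They may depend on the dimensions, the
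Hurst indices and the fixed quantities $R$, $T$, $n$, $\gamma$, $\gamma'$,
but never on points, frequencies, cutoffs or the dyadic index $k$.

\section{Preliminaries}\label{Sec:Pre}

Throughout this section $B^\alpha$ is a $(p,d)$-fractional Brownian motion,
$s_0=0$, and $s_1,\ldots,s_n$ are distinct nonzero points of $\R^p$. The
first lemma is the strong local nondeterminism of Pitt (1978, Lemma 7.1).
We include the usual proof.

\begin{lemma}\label{Lem:LND}
For all $v_1,\ldots,v_n\in\R$ and $1\le j\le n$,
\[
\Var\Big(\sum_{l=1}^n v_lB_0^\alpha(s_l)\Big)\ge c_{2,1}\,v_j^2\,r^{2\alpha},
\qquad\text{where } r=\min_{0\le l\le n,\ l\ne j}|s_j-s_l|.
\]
\end{lemma}

\begin{proof}
Put $v_0=-\sum_{l=1}^nv_l$ and $P(y)=\sum_{l=0}^nv_le^{i\ip{y}{s_l}}$.
Since $|u|^{2\alpha}$ is a constant multiple of
$\int(1-\cos\ip yu)|y|^{-p-2\alpha}dy$, the variance is a constant multiple
of $\int|P(y)|^2|y|^{-p-2\alpha}dy$. Fix a Schwartz function $h$ such that
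$\varphi(u)=\int e^{i\ip yu}h(y)\,dy$ equals $1$ at $0$ and vanishes for
$|u|\ge1$. Then
\[
v_j=\sum_{l=0}^nv_l\,\varphi\Big(\frac{s_l-s_j}{r}\Big)
=\int P(y)\,e^{-i\ip y{s_j}}\,r^ph(ry)\,dy,
\]
and the Cauchy--Schwarz inequality gives
\[
v_j^2\le\int|P(y)|^2|y|^{-p-2\alpha}dy\cdot
r^{-2\alpha}\int|h(y)|^2|y|^{p+2\alpha}dy.\qedhere
\]
\end{proof}

Let $\rho_j$ be the distance from $s_j$ to the earlier points, and let
$\delta$ be the largest nearest-neighbor distance:
\[
\rho_j=\rho_j(\overline s)=\min_{0\le l<j}|s_j-s_l|,\qquad
\delta=\max_{1\le j\le n}\ \min_{0\le l\le n,\ l\ne j}|s_j-s_l|.
\]
Here $\overline s=(s_1,\ldots,s_n)$.

\begin{lemma}\label{Lem:pair}
If $n$ is even and $s_1,\ldots,s_n\in[-T,T]^p$, then
$\prod_{j=1}^n\rho_j\le c_{2,2}\,\delta^{n/2}$.
\end{lemma}

\begin{proof}
Let $J=\{1\le j\le n:\rho_j>2\delta\}$. The points $s_j$,
$j\in J\cup\{0\}$, are more than $2\delta$ apart from one another. For each
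$j\in J$ choose $j'\ne j$ with $|s_j-s_{j'}|\le\delta$. Then
$j'\notin J\cup\{0\}$, and $j\mapsto j'$ is injective by the triangle
inequality. Hence $\#J\le n/2$. We may therefore bound $n/2$ of the factors
by $2\delta$, and the others by $\rho_j\le|s_j|\le T\sqrt p$.
\end{proof}

The next lemma is the key estimate. For
$\overline\xi=(\xi_1,\ldots,\xi_n)\in(\R^d)^n$ and $K>0$, set
\[
V(\overline\xi)=\Var\Big(\sum_{j=1}^n\ip{\xi_j}{B^\alpha(s_j)}\Big),\qquad
H_K=\{\overline\xi:\ |\xi_j|\ge K\text{ for every }j\}.
\]

\begin{lemma}\label{Lem:tail}
Let $n$ be even, $\gamma>0$ and $s_1,\ldots,s_n\in[-T,T]^p$. Then, for all
$K>0$,
\[
\int_{H_K}e^{-V(\overline\xi)/2}\,d\overline\xi
\le c_{2,3}\,K^{-n\gamma}\prod_{j=1}^n\rho_j^{-\alpha(d+2\gamma)}.
\]
\end{lemma}

\begin{proof}
Write $e^{-V/2}=e^{-V/4}e^{-V/4}$. We bound one factor pointwise and
integrate the other.

Apply Lemma \ref{Lem:LND} to each of the $d$ independent coordinates, with
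an index $j$ that attains the maximum in the definition of $\delta$. This
gives $V\ge c_{2,1}K^2\delta^{2\alpha}$ on $H_K$. Since
$y^{n\gamma}e^{-y^2}$ is bounded for $y>0$, Lemma \ref{Lem:pair} yields
\[
e^{-V/4}\le c_{2,4}\,(K\delta^\alpha)^{-n\gamma}
\le c_{2,5}\,K^{-n\gamma}\prod_{j=1}^n\rho_j^{-2\alpha\gamma}
\qquad\text{on }H_K.
\]

Next, let $\Gamma$ be the covariance matrix of
$B_0^\alpha(s_1),\ldots,B_0^\alpha(s_n)$. Its determinant is the product
over $j$ of the conditional variances
$\Var\big(B_0^\alpha(s_j)\mid B_0^\alpha(s_l),\,l<j\big)$. The $j$th of
these is at least $c_{2,1}\rho_j^{2\alpha}$, by Lemma \ref{Lem:LND} applied
to $s_1,\ldots,s_j$ with $v_j=1$. Therefore
\[
\int_{\R^{nd}}e^{-V/4}\,d\overline\xi=(4\pi)^{nd/2}(\det\Gamma)^{-d/2}
\le c_{2,6}\prod_{j=1}^n\rho_j^{-\alpha d}.
\]
The lemma follows by multiplying the two bounds.
\end{proof}

\section{Intersection local times and their joint continuity}
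\label{Sec:LT}

We use the terminology of Geman and Horowitz (1980). For a Borel set
$E\subset\R^N$, the occupation measure of $X$ on $E$ is
$\mu_E(A)=\lambda_N\{u\in E:X(u)\in A\}$. A density of $\mu_E$ with respect
to $\lambda_d$ is called a local time of $X$ on $E$. For bounded $E$ we
write
\[
\hmu_E(\xi)=\int_Ee^{i\ip\xi{X(u)}}\,du.
\]
For $a,b\in\R^N$, the boxes $[a,b]$ and $(a,b]$ are the products of the
corresponding coordinate intervals; they may be empty. A kernel is a
function $L(x,E)$ that is Borel in $x$ and a measure in $E$.

Together, the next two theorems contain Theorems 3.1 and 3.3 of Wu and Xiao
(2010).

\begin{theorem}\label{Thm:Exist}
Let $R>0$. The field $X$ has a local time
$L(\cdot,O_R)\in L^2(\PP\times\lambda_d)$ if and only if $Q>d$. In that
case
\begin{equation}\label{Eq:rep}
L(x,O_R)=\lim_{K\to\infty}(2\pi)^{-d}\int_{|\xi|<K}e^{-i\ip\xi x}\,
\hmu_{O_R}(\xi)\,d\xi\qquad\text{in }L^2(\PP\times\lambda_d).
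\end{equation}
\end{theorem}

\begin{theorem}\label{Thm:JCont}
If $Q>d$, there is a random kernel $L$ on $\R^d\times\mathcal B(\R^N)$,
finite on bounded sets, such that almost surely:
\begin{itemize}
\item[(i)] $L(\cdot,E)$ is a local time of $X$ on $E$ for every Borel set
$E$;
\item[(ii)] $(x,a,b)\mapsto L(x,[a,b])$ is continuous on $\R^{d+2N}$;
\item[(iii)] for every $x$, the measure $L(x,\cdot)$ is carried by
$X^{-1}(x)$.
\end{itemize}
In particular, $L(0,\cdot)$ is a continuous intersection local time of
$B^{\alpha_1}$ and $B^{\alpha_2}$ on $\R^{N_1+N_2}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm:Exist}]
By independence and \eqref{Eq:fbm},
\[
\E|\hmu_{O_R}(\xi)|^2=\prod_{m=1}^2\
\iint_{u,v\in\R^{N_m},\ |u|,|v|\le R}
e^{-|\xi|^2|u-v|^{2\alpha_m}/2}\,du\,dv.
\]
For $|\xi|\ge1$, the $m$th factor is comparable to
$|\xi|^{-N_m/\alpha_m}$. For the upper bound, let $v$ range over
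$\R^{N_m}$ and rescale. For the lower bound, keep only $|u|\le R/2$ and
$|u-v|\le(R/2)|\xi|^{-1/\alpha_m}$. Thus
\begin{equation}\label{Eq:second}
c_{3,1}|\xi|^{-Q}\le\E|\hmu_{O_R}(\xi)|^2\le c_{3,2}|\xi|^{-Q},
\qquad|\xi|\ge1.
\end{equation}
As $\hmu_{O_R}$ is bounded, it belongs to $L^2(\PP\times\lambda_d)$ exactly
when $Q>d$. Both assertions now follow from Plancherel's theorem.
\end{proof}

Theorem \ref{Thm:JCont} rests on the following moment bound.

\begin{lemma}\label{Lem:Mom}
Let $0<\gamma<(Q-d)/2$, let $n$ be even, and let $E\subset[-T,T]^N$ be a
Borel set. Suppose that $g$ is integrable on $\R^d$, that $|g|\le1$ and
$g(-\xi)=\overline{g(\xi)}$, and that $g(\xi)=0$ for $|\xi|<K$. Then
$Z=\int g(\xi)\hmu_E(\xi)\,d\xi$ is real, and
\[
\E Z^n\le c_{3,3}\,K^{-n\gamma},
\]
where $c_{3,3}$ does not depend on $g$, $E$ or $K$.
\end{lemma}

\begin{proof}
The symmetry of $g$ makes $Z$ real. Let $V_1$ and $V_2$ be the quadratic
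forms $V$ of Section \ref{Sec:Pre} for $B^{\alpha_1}$ at
$s_1,\ldots,s_n$ and for $B^{\alpha_2}$ at $t_1,\ldots,t_n$. By Fubini's
theorem and independence,
\[
\E Z^n\le\int_{[-T,T]^{nN}}\int_{H_K}e^{-V_1/2}\,e^{-V_2/2}\,
d\overline\xi\,d\overline s\,d\overline t.
\]
Put $\theta_m=N_m/(\alpha_mQ)$, so that $\theta_1+\theta_2=1$, and put
$\kappa=(d+2\gamma)/Q<1$. Since $e^{-V_m/2}\le e^{-\theta_mV_m/2}$,
H\"older's inequality and Lemma \ref{Lem:tail} bound the inner integral,
for almost all $(\overline s,\overline t)$, by
\[
\prod_{m=1}^2\Big(\int_{H_K}e^{-V_m/2}\,d\overline\xi\Big)^{\theta_m}
\le c_{3,4}\,K^{-n\gamma}\prod_{j=1}^n
\rho_j(\overline s)^{-\kappa N_1}\,\rho_j(\overline t)^{-\kappa N_2}.
\]
Now $\rho_j(\overline s)^{-\kappa N_1}\le\sum_{l<j}|s_j-s_l|^{-\kappa N_1}$.
Because $\kappa<1$, the integral of this sum over $s_j\in[-T,T]^{N_1}$ is
bounded uniformly in the earlier points. Integrate in the order
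$s_n,\ldots,s_1$, and then in the same way in $t_n,\ldots,t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:JCont}]
Let $A_0=\{|\xi|<1\}$ and $A_k=\{2^{k-1}\le|\xi|<2^k\}$ for $k\ge1$. For
$z=(x,a,b)\in\R^{d+2N}$ define the real, continuous functions
\begin{equation}\label{Eq:Dk}
D_k(z)=(2\pi)^{-d}\int_{A_k}e^{-i\ip\xi x}\,\hmu_{(a,b]}(\xi)\,d\xi.
\end{equation}

\smallskip\noindent
{\it Step 1: the series $\sum_kD_k$ converges locally uniformly.}
Fix $S=[-T,T]^{d+2N}$ and $0<\gamma<\gamma'<(Q-d)/2$. For bounded sets $E$
and $E'$,
\[
\big|e^{-i\ip\xi x}\hmu_E(\xi)-e^{-i\ip\xi{x'}}\hmu_{E'}(\xi)\big|
\le|\xi|\,|x-x'|\,\lambda_N(E)+\lambda_N(E\triangle E').
\]
Hence, for every sample path,
\begin{equation}\label{Eq:Lip}
|D_k(z)-D_k(z')|\le c_{3,5}\,2^{k(d+1)}|z-z'|,\qquad z,z'\in S.
\end{equation}
Let $G_k$ be a $2^{-k(d+1+\gamma)}$-net of $S$ with at most
$c_{3,6}2^{kM}$ points, where $M=(d+2N)(d+1+\gamma)$. Choose an even
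$n\ge M/(\gamma'-\gamma)$. For $k\ge1$, Lemma \ref{Lem:Mom} with
$g(\xi)=e^{-i\ip\xi x}\mathbf 1_{A_k}(\xi)$ gives
$\E D_k(z)^n\le c_{3,7}2^{-kn\gamma'}$ for all $z\in S$. Consequently
\begin{equation}\label{Eq:sup}
\E\sup_S|D_k|\le c_{3,5}2^{-k\gamma}
+\Big(\sum_{z\in G_k}\E D_k(z)^n\Big)^{1/n}\le c_{3,8}\,2^{-k\gamma}.
\end{equation}
Sum over $k$, and let $T$ run through the positive integers. Almost surely,
$\Lambda=\sum_{k\ge0}D_k$ converges locally uniformly on $\R^{d+2N}$, and
so $\Lambda$ is continuous. The rest of the proof is deterministic and
takes place on this event; off it we set $L=0$.

\smallskip\noindent
{\it Step 2: $\Lambda(\cdot,a,b)$ is a density of $\mu_{(a,b]}$.}
Let $f\in C_c^\infty(\R^d)$ and
$\widehat f(\xi)=\int e^{i\ip\xi x}f(x)\,dx$. By Step 1, Fubini's theorem
and the inversion formula for $f$,
\[
\int f(x)\Lambda(x,a,b)\,dx
=\lim_{k\to\infty}(2\pi)^{-d}\int_{|\xi|<2^k}\widehat f(-\xi)\,
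\hmu_{(a,b]}(\xi)\,d\xi=\int f\,d\mu_{(a,b]}.
\]
This proves the claim. By continuity it also shows that $\Lambda\ge0$
everywhere.

\smallskip\noindent
{\it Step 3: the kernel.}
For each $x$, the function $(a,b]\mapsto\Lambda(x,a,b)$ is nonnegative and
continuous in the endpoints. It is finitely additive, because each $D_k$
is. The Lebesgue--Stieltjes construction extends it uniquely to a Radon
measure $L(x,\cdot)$, and $L(x,E)$ is measurable in $(\omega,x)$ by the
monotone class theorem. Writing $[a,b]$ as a decreasing intersection of
half-open boxes gives $L(x,[a,b])=\Lambda(x,a,b)$, which is (ii).

For a Borel set $A\subset\R^d$, the measures $E\mapsto\int_AL(x,E)\,dx$ and
$E\mapsto\mu_E(A)$ are finite and equal on half-open boxes, by Step 2. They
therefore coincide, which is (i).

Finally, if a closed box $I$ misses $X^{-1}(x)$, then the compact set
$X(I)$ misses a neighborhood of $x$, and the continuous density
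$L(\cdot,I)$ vanishes at $x$. Countably many such boxes cover the
complement of $X^{-1}(x)$, and (iii) follows.
\end{proof}

\begin{remark}
The value $L(0,O_R)$ is the intersection local time in the usual sense of
approximation. To see this, note that Steps 1 and 2 apply equally to the
family $\{O_R\}$, since $\lambda_N(O_R\triangle O_{R'})$ is locally bounded
by a multiple of $|R-R'|$. They give a density $\widetilde L(x,R)$ of
$\mu_{O_R}$ that is continuous in $(x,R)$. For $R<R'$, choose a finite
disjoint union $U$ of half-open boxes with $O_R\subset U\subset O_{R'}$.
Continuous densities increase with the set, so
\[
L(x,O_R)\le L(x,U)\le\widetilde L(x,R'),\qquad
\widetilde L(x,R)\le L(x,U)\le L(x,O_{R'}).
\]
Hence $L(x,O_R)=\widetilde L(x,R)$ for all $x$ and all $R>0$. If
$p_\varepsilon$ is the centered Gaussian density on $\R^d$ with covariance
$\varepsilon I$, it follows that almost surely
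\[
\int_{O_R}p_\varepsilon(X(u))\,du=\int p_\varepsilon(x)L(x,O_R)\,dx
\longrightarrow L(0,O_R)\qquad\text{as }\varepsilon\to0.
\]
Lemma \ref{Lem:Mom} with
$g(\xi)=e^{-\varepsilon|\xi|^2/2}\mathbf 1_{\{|\xi|\ge1\}}$ bounds every
moment of the left side uniformly in $\varepsilon$; the frequencies
$|\xi|<1$ contribute a bounded term. So the convergence also holds in
$L^q(\PP)$ for every $q<\infty$.
\end{remark}

\section{H\"older conditions for the local times}\label{Sec:H}

The rate in \eqref{Eq:sup} gives more than continuity. When $N_1=N_2=1$,
derivatives of order less than $(Q-d)/2$ were constructed by Hong and Xu
(2020).

\begin{theorem}\label{Thm:Holder}
Assume $Q>d$. Let $\ell\ge0$ be an integer and let $\sigma\in(0,1)$ satisfy
$\ell+\sigma<(Q-d)/2$. Then, almost surely:
\begin{itemize}
\item[(i)] $x\mapsto L(x,[a,b])$ is of class $C^\ell$, and its derivatives
of order $\ell$ are $\sigma$-H\"older in $x$, locally uniformly in
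$(x,a,b)$;
\item[(ii)] $(x,a,b)\mapsto L(x,[a,b])$ is locally H\"older continuous.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\gamma=\ell+\sigma$ and let $S$ be as in Step 1. For a multi-index
$\nu$, the function $2^{-k|\nu|}\partial_x^\nu D_k$ is obtained by
inserting the factor $(-i2^{-k}\xi)^\nu$ in \eqref{Eq:Dk}. This factor has
modulus at most $1$ on $A_k$ and has the symmetry required in Lemma
\ref{Lem:Mom}. Thus \eqref{Eq:sup} holds for these functions too. Using it
with an exponent slightly larger than $\gamma$, we find that
\[
w_k=\max_{|\nu|\le\ell+1}2^{k(\gamma-|\nu|)}\sup_S|\partial_x^\nu D_k|
\]
is almost surely summable. The series for $\Lambda$ can therefore be
differentiated $\ell$ times in $x$. For $|\nu|=\ell$, the increment of
$\partial_x^\nu D_k$ between $(x,a,b)$ and $(y,a,b)$ in $S$ is at most
\[
c_{4,1}\,w_k\min\big\{2^{-k\sigma},\,2^{k(1-\sigma)}|x-y|\big\}
\le c_{4,1}\,w_k\,|x-y|^\sigma.
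\]
Summing over $k$ proves (i). For $0<\eta<1$, the definition of $w_k$ and
\eqref{Eq:Lip} give
\[
|D_k(z)-D_k(z')|\le\big(2w_k2^{-k\gamma}\big)^{1-\eta}
\big(c_{3,5}2^{k(d+1)}|z-z'|\big)^{\eta},\qquad z,z'\in S.
\]
The coefficients of $|z-z'|^\eta$ are summable when
$\eta<\gamma/(d+1+\gamma)$, which proves (ii).
\end{proof}

\begin{remark}
By \eqref{Eq:second}, the integral
$\E\int|\xi|^{2\gamma}|\hmu_{O_R}(\xi)|^2d\xi$ is finite, for
$\gamma\ge0$, exactly when $\gamma<(Q-d)/2$. The bound on $\ell+\sigma$ in
Theorem \ref{Thm:Holder} thus equals the mean-square Sobolev exponent of
the local time.
\end{remark}

\end{document}
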